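\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\V{\bigvee}
\newcommand\opens{\mathcal O}
\newcommand\rs{\mathrm R}
\newcommand\ident{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\hQ{\widehat Q}

\begin{document}

\title{Open groupoids and firm quantales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resende proved that localic \'etale groupoids correspond to inverse quantal frames. Protin and Resende extended this to open groupoids at the cost of a multiplicativity axiom, which postulates the inverse image homomorphism of the groupoid multiplication. We show that an involutive quantal frame $Q$ is the quantale of a localic groupoid if and only if it satisfies two elementary laws and is firm, meaning that the multiplication $Q\otimes_Q Q\to Q$ is invertible. The two laws alone imply that $Q\otimes_QQ$ is the quantale of an open groupoid. This gives a universal completion of $Q$, and it classifies the models of the two laws as the symmetric fibrewise dense sublocales of open groupoids. For locally compact groupoids with Hausdorff unit space, firmness reduces to compatibility of the product with the way below relation. We also prove that a semiopen groupoid multiplication induces an associative product only if the groupoid is open, which corrects a known criterion for being \'etale.
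\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the problem of recognizing the quantales that come from groupoids. For \'etale groupoids it was solved by Resende \cite{Re}: the localic \'etale groupoids correspond bijectively, up to isomorphism, to the inverse quantal frames. The delicate point is \emph{multiplicativity}, the property that the right adjoint of the quantale multiplication preserves joins and so defines a map of locales. In \cite{Re} it is deduced from the other axioms by means of inverse semigroups. The correspondence has since been extended to \'etale categories \cite{KL} and to join restriction categories \cite{CG}.

Connected Lie groups of positive dimension, and many other groupoids of interest, are open but not \'etale. The most general characterization that we know of is due to Protin and Resende \cite{PR}, who proved that open localic groupoids correspond to the involutive quantal frames that satisfy four elementary axioms and are multiplicative. Here multiplicativity has to be assumed. They also give conditions for it in terms of local bisections, which are sufficient but not necessary. The later axiomatization of Quijano and Resende \cite{QR} assumes multiplicativity too.

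We determine what this axiom amounts to, show that it can always be enforced in a universal way, and describe all the cases in which it fails.

\subsection{Preliminary ideas}

Let $G$ be a topological groupoid with open domain map. Its open sets form an involutive quantale under pointwise product and inversion. Write
\[x\lhd a\iff xx^*x\le a\;.\]
Since $gg^{-1}g=g$, continuity gives the first of the following laws. Since $hh^{-1}=g^{-1}g$ whenever $gh$ is defined, it also gives the second:
\begin{align}
a&=\V\{x\mid x\lhd a\}\;,\tag{U}\\
ab&=\V\{ay\mid y\le b,\ yy^*\le a^*a\}\;.\tag{V}
\end{align}
The law (U) is one of the axioms of \cite{PR}. We shall see that (V) replaces the other three.

These laws hold in the topology $\Omega(\mathbb Q)$ of the additive group of rationals. But $\mathbb Q$ is not a localic group, because it is not closed in $\mathbb R$. The missing property is a kind of completeness, and it can be detected algebraically, for it turns out that
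\[\Omega(\mathbb Q)\otimes_{\Omega(\mathbb Q)}\Omega(\mathbb Q)\cong\Omega(\mathbb R)\;.\]
Borrowing a term from the theory of non-unital rings, we call a quantale $Q$ \emph{firm} if the multiplication $Q\otimes_QQ\to Q$ is an isomorphism. This condition does not mention meets, the involution, or a locale of units. Every unital quantale satisfies it.

\subsection{Overview}

Section 3 derives the consequences of (U) and (V). Section 4 contains the central result (theorem \ref{thm:key}), which realizes $Q\otimes_QQ$ as a subframe of the frame of composable pairs. It leads to the following characterization (theorem \ref{thm:main}).

\begin{theorem}\label{intro1}
An involutive quantal frame is the quantale of a localic groupoid with semiopen multiplication if and only if it is firm and satisfies {\rm(U)} and {\rm(V)}. The groupoid is then open, and it is unique up to isomorphism.
\end{theorem}

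Without firmness there is still a groupoid (theorems \ref{thm:completion} and \ref{thm:dense}).

\begin{theorem}\label{intro2}
Let $Q$ be an involutive quantal frame satisfying {\rm(U)} and {\rm(V)}. Then $Q\otimes_QQ$ is the quantale of an open localic groupoid, and it is the coreflection of $Q$ into the groupoid quantales. Up to isomorphism, such $Q$ correspond bijectively to the pairs $(G,X)$ in which $G$ is an open localic groupoid and $X\subseteq G_1$ is a sublocale that is invariant under inversion and fibrewise dense over $G_0$.
\end{theorem}

Section 5 ends with a case in which no tensor products are needed (corollary \ref{cor:lc}). It includes Lie groupoids and all locally compact Hausdorff open groupoids.

\begin{theorem}\label{intro3}
The open topological groupoids with locally compact sober arrow space and Hausdorff unit space correspond bijectively, up to isomorphism, to the continuous involutive quantal frames whose right-sided elements form a regular frame and which satisfy {\rm(U)}, {\rm(V)} and
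\begin{equation}
x\ll a\ \text{ and }\ y\ll b\ \Longrightarrow\ xy\ll ab\;.\tag{W}
\end{equation}
\end{theorem}

\subsection{General comments}

Theorem \ref{intro1} explains why multiplicativity is automatic for \'etale groupoids: their quantales have units. By theorem \ref{intro2}, the laws (U) and (V) describe exactly the quotients of groupoid quantales. Some of these quotients are not groupoid quantales, so a characterization must include a condition that, like firmness, is not inherited by quotients.

One earlier statement needs correcting. According to \cite[Th.\ 5.2, Cor.\ 5.12]{Re}, every semiopen groupoid multiplication induces a quantale, and a groupoid with semiopen multiplication and open units is \'etale. Example \ref{ex:three} is a counterexample to both assertions, and theorem \ref{thm:assoc} repairs them. The correspondences of \cite{Re} for \'etale groupoids and of \cite{PR} for open groupoids are not affected.

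We use the latter correspondence, stated below as theorem \ref{thm:PR}. Some other ideas also have precedents. Passing to the tensor square to obtain a firm object is standard for idempotent rings and factorizable semigroups (see, e.g., \cite{LR}). What is new here is that the tensor square is a frame and comes from a groupoid. The insensitivity of products to fibrewise dense restriction, in theorem \ref{thm:dense}, is a quantale form of the principle behind Johnstone's closed subgroupoid theorem \cite{Jo89}, whose relation to Pettis's theorem is explained by Chen \cite{Ch}. Banaschewski and Vermeulen \cite{BV} proved that localic groups are complete in their two-sided uniformity, and they obtained a functor from topological to localic groups. Our completion is in the same spirit, but it applies to groupoids and uses no uniformity.

Apart from the examples and section \ref{sec:lc}, our arguments use neither choice nor excluded middle.

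\section{Preliminaries}

This section fixes notation and states the result of \cite{PR} that we need. General references are \cite{Jo82,JT,Re}.

\subsection{Locales and quantales}

A \emph{quantale} is a sup-lattice with an associative product that preserves joins in each variable. No unit is assumed. An \emph{involution} is a join preserving map with $a^{**}=a$ and $(ab)^*=b^*a^*$. A \emph{quantal frame} is a quantale whose lattice is a frame. The greatest element is $1$. An element $z$ is \emph{right-sided} if $z1\le z$, and \emph{left-sided} if $1z\le z$. The right-sided elements of a quantal frame $Q$ form a subframe $\rs(Q)$.

Applying the involution to a statement reverses all its products. We call the result the \emph{mirror image} of the statement. The relation $\lhd$ is preserved by the involution, and $x'\le x\lhd a$ implies $x'\lhd a$.

The right adjoint of a join preserving map $f$ is written $f_*$. A map of locales $f$ is \emph{semiopen} if $f^*$ has a left adjoint $f_!$. It is \emph{open} if moreover $f_!(a\wedge f^*b)=f_!(a)\wedge b$.

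For a quantale $Q$, the sup-lattice $\hQ=Q\otimes_QQ$ is generated by symbols $a\odot b$ that preserve joins in each variable and satisfy
\[ag\odot b=a\odot gb\qquad(a,g,b\in Q)\;.\]
We write $\eps:\hQ\to Q$ for the homomorphism $a\odot b\mapsto ab$. Thus $Q$ is firm if and only if $\eps$ is an isomorphism.

\subsection{Localic groupoids}

A localic groupoid $G$ has locales $G_0$ and $G_1$ of units and arrows, with structure maps $d,r,u,i$ and $m:G_2\to G_1$, where $G_2=G_1\times_{G_0}G_1$. The frame $\opens(G_2)$ is generated under joins by the elements $a\otimes b$, which satisfy $(a\wedge r^*f)\otimes b=a\otimes(d^*f\wedge b)$. If $m$ is semiopen we put
\[ab=m_!(a\otimes b)\;,\qquad a^*=i^*(a)\;.\]
The groupoid is \emph{open} if $d$ is open. In that case $m$ is open, and these operations make $\opens(G_1)$ an involutive quantal frame, denoted by $\opens(G)$. We call such quantales \emph{groupoid quantales}.

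For an involutive quantal frame $Q$ put $\upsilon(a)=\V\{x\mid xx^*\le a\}$. The elementary axioms of \cite{PR} are (U) and
\begin{gather}
b(a1\wedge c)=(b\wedge 1a^*)c\;,\tag{B}\\
\upsilon(a)\in\rs(Q)\;,\tag{R}\\
(a1\wedge b)c=a1\wedge bc\;.\tag{O}
\end{gather}
Let $Q_2=Q\otimes_{\rs(Q)}Q$ be the sup-lattice generated by symbols $a\otimes b$ that preserve joins in each variable and satisfy
\[(a\wedge z^*)\otimes b=a\otimes(z\wedge b)\qquad(z\in\rs(Q))\;.\]
It is a pushout of frames, and in particular a frame. Under (B) and (U) there is a join preserving map $\mu:Q_2\to Q$ given by $\mu(a\otimes b)=ab$, and
\[\mu_*(c)=\V\{p\otimes q\mid pq\le c\}\;.\]
One calls $Q$ \emph{multiplicative} if $\mu_*$ preserves joins.

\begin{theorem}[Protin and Resende {\cite[\S2]{PR}}]\label{thm:PR}
An involutive quantal frame $Q$ is isomorphic to $\opens(G)$ for an open localic groupoid $G$ if and only if it satisfies {\rm(B)}, {\rm(R)}, {\rm(U)}, {\rm(O)} and is multiplicative. The groupoid is determined up to isomorphism: $\opens(G_1)=Q$, $\opens(G_0)=\rs(Q)$, $d^*$ is the inclusion, $i^*$ is the involution, $u^*=\upsilon$ and $m^*=\mu_*$.
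\end{theorem}

\section{Open quantal frames}

We first compare (U) and (V) with the axioms above. Then we collect the facts about $Q_2$ and $\hQ$ that are used in section 4.

\subsection{The two laws}

\begin{definition}
An \emph{open quantal frame} is an involutive quantal frame that satisfies (U) and (V).
\end{definition}

By proposition \ref{prop:axioms} below, this agrees with the terminology of \cite{PR}.

\begin{lemma}\label{lem:basic}
Let $Q$ be an open quantal frame, let $a,b,c,t\in Q$, and let $z\in\rs(Q)$. The following statements and their mirror images hold:
\begin{enumerate}
\item $a\le aa^*a\le a1$, and $a$ is the join of the products $xx^*x$ with $x\lhd a$;
\item $a1=\V\{x\mid xx^*\le aa^*\}$;
\item if $t\le a1$ then $t\le aa^*t$;
\item $ab\wedge c\le a(b\wedge a^*c)$ (the modular law);
\item $(z\wedge a)b=z\wedge ab$ and $(a\wedge z^*)b=a(z\wedge b)$.
\end{enumerate}
\end{lemma}

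\begin{proof}
1. We have $a\lhd aa^*a$, so $a\le aa^*a$ by (U). If $x\lhd a$ then $x\le xx^*x\le a$, and (U) gives the last assertion.

2. If $xx^*\le aa^*$ then $x\le xx^*x\le a1$. Conversely, by (U) and (V), $a1$ is the join of the products $xy$ with $x\lhd a$ and $yy^*\le x^*x$. These satisfy
\[(xy)(xy)^*\le xx^*xx^*\le aa^*\;.\]

3. By item 2 and distributivity, $t$ is a join of elements $x\le t$ with $xx^*\le aa^*$. Each of them satisfies $x\le xx^*x\le aa^*t$.

4. By (U) and the mirror image of (V), $ab$ is the join of the products $xy$ with $x\le a$, $y\lhd b$ and $x^*x\le yy^*$. For such a product put $t=xy\wedge c$. Then
\[x^*t\le yy^*y\wedge a^*c\le b\wedge a^*c\;,\]
and item 3 gives $t\le xx^*t\le a(b\wedge a^*c)$.

5. Clearly $(z\wedge a)b\le z\wedge ab$. The mirror image of item 4 gives $ab\wedge z\le(a\wedge zb^*)b\le(a\wedge z)b$. For the second equation put $w=a\wedge z^*$. By item 4,
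\[wb\le w(b\wedge w^*1)\le a(b\wedge z)\;.\]
The opposite inequality is the mirror image of this one.
\end{proof}

\begin{proposition}\label{prop:axioms}
An involutive quantal frame is open if and only if it satisfies {\rm(B)}, {\rm(R)} and {\rm(U)}. These conditions imply {\rm(O)}.
\end{proposition}

\begin{proof}
In an open quantal frame, (B) and (O) follow from \ref{lem:basic}-5. If $xx^*\le c$ then $x1\le\upsilon(c)$ by \ref{lem:basic}-2, which proves (R).

Conversely, assume (B), (R) and (U). From (U) we get $a\le 1a$, as in \ref{lem:basic}-1, so (B) gives $ab=(a\wedge 1a)b=a(a^*1\wedge b)$. Since $a^*\le\upsilon(a^*a)$, (R) gives $a^*1\le\upsilon(a^*a)$. Hence $ab\le a(\upsilon(a^*a)\wedge b)$, and (V) follows by distributivity.
\end{proof}

\subsection{Tensor products}

Let $Q$ be an open quantal frame. For $z\in\rs(Q)$, lemma \ref{lem:basic}-5 gives
\[a\odot(z\wedge pq)=a\odot(z\wedge p)q=a(z\wedge p)\odot q=(a\wedge z^*)p\odot q=(a\wedge z^*)\odot pq\;.\]
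Every element of $Q$ is a join of products, so there is a join preserving map
\[\rho:Q_2\to\hQ\;,\qquad\rho(a\otimes b)=a\odot b\;.\]
We have $\mu=\eps\circ\rho$, and all three maps are surjective. They commute with the order automorphisms of $Q_2$ and $\hQ$ given by $(a\otimes b)^*=b^*\otimes a^*$ and $(a\odot b)^*=b^*\odot a^*$. So mirror images are again available.

\begin{lemma}\label{lem:rect}
In an open quantal frame the following statements and their mirror images hold:
\begin{enumerate}
\item if $w$ is left-sided and $pq\le w$, then $p\otimes q=p\otimes(q\wedge w)$;
\item if $pq\le 1y$, then $p\otimes q$ is the join of the elements $p'\otimes q'$ such that $p'\le p$, $q'\le q$ and $(p'q')^*(p'q')\le y^*y$;
\item if $pq\le 1y$, then $p\odot q\le pq\odot y^*y$;
\item if $y\lhd b$ and $pq\le ay$, then $p\odot q\le a\odot b$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $p=p\wedge 1p$, we have $p\otimes q=p\otimes(q\wedge p^*1)$. By \ref{lem:basic}-3, $q\wedge p^*1\le p^*pq\le w$.

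2. By item 1 we may assume that $q\le 1y$. By the mirror image of \ref{lem:basic}-2, $q$ is a join of elements $q_0$ with $q_0^*q_0\le y^*y$. Each $q_0$ is the join of the $q'\lhd q_0$. Next,
\[p\otimes q'=(p\wedge 1q'^*)\otimes q'\;,\]
and $p\wedge 1q'^*$ is a join of elements $p'$ with $p'^*p'\le q'q'^*$, again by the mirror image of \ref{lem:basic}-2. For these,
\[(p'q')^*(p'q')\le q'^*q'q'^*q'\le q_0^*q_0\le y^*y\;.\]

3. The mirror image of \ref{lem:basic}-3 gives $q\wedge 1y\le qy^*y$. By item 1,
\[p\odot q\le p\odot qy^*y=pq\odot y^*y\;.\]

4. By item 3, $p\odot q\le ay\odot y^*y=a\odot yy^*y\le a\odot b$.
\end{proof}

\section{Firm quantal frames}

The right adjoint of the multiplication factors as $\mu_*=\rho_*\circ\eps_*$. We show that $\rho_*$ always preserves joins, so that the only obstruction to multiplicativity lies in $\eps$. We then remove that obstruction by completing.

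\subsection{Multiplicativity}

\begin{theorem}\label{thm:key}
Let $Q$ be an open quantal frame. Then $\rho_*:\hQ\to Q_2$ preserves joins, and
\begin{equation}\label{eq:key}
\rho_*(a\odot b)=\V_{x\lhd a}\mu_*(xb)=\V_{y\lhd b}\mu_*(ay)\;.
\end{equation}
\end{theorem}

\begin{proof}
For $a,b\in Q$, let $S(a,b)\in Q_2$ be the join of all $p\otimes q$ whose product $c=pq$ satisfies
\begin{equation}\label{eq:adm}
yc^*c\le b\qquad\text{and}\qquad c\le(c\wedge ay)1
\end{equation}
for some $y\in Q$. We establish three properties of $S$.

(i) \emph{$S(a,b)\le\mu_*(ab)$.} Assume (\ref{eq:adm}) and put $s=c\wedge ay$. By \ref{lem:basic}-3,
\[c\le ss^*c\le ayc^*c\le ab\;.\]

(ii) \emph{$S(a,b)$ preserves joins in $a$.} It is monotone in $a$. Let $a=\V_i a_i$, let $c=pq$ and $y$ satisfy (\ref{eq:adm}), and put $z_i=(c\wedge a_iy)1$. Then $c\le\V_i z_i$, and this join is right-sided. By the mirror image of \ref{lem:rect}-1,
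\[p\otimes q=\V_i(p\wedge z_i)\otimes q\;.\]
By \ref{lem:basic}-5, the product $c_i=(p\wedge z_i)q$ equals $c\wedge z_i$. Since $c\wedge a_iy\le z_i$, we have $c_i\wedge a_iy=c\wedge a_iy$. Therefore
\[c_i\le z_i=(c_i\wedge a_iy)1\;,\]
and also $yc_i^*c_i\le b$. Hence $(p\wedge z_i)\otimes q\le S(a_i,b)$.

(iii) \emph{If $y\lhd b$ then $\mu_*(ay)\le S(a,b)$.} By \ref{lem:rect}-2, $\mu_*(ay)$ is a join of elements $p\otimes q$ whose product $c$ satisfies $c\le ay$ and $c^*c\le y^*y$. Then $yc^*c\le yy^*y\le b$ and $c\le c1=(c\wedge ay)1$, so (\ref{eq:adm}) holds.

Now put $S'(a,b)=S(b^*,a^*)^*$. This satisfies the mirror images of (i)--(iii). That is, $S'(a,b)\le\mu_*(ab)$, the map $S'$ preserves joins in $b$, and $\mu_*(xb)\le S'(a,b)$ whenever $x\lhd a$. Using (U) we obtain
\begin{align*}
S(a,b)&=\V_{x\lhd a}S(x,b)\le\V_{x\lhd a}\mu_*(xb)\le S'(a,b)\\
&=\V_{y\lhd b}S'(a,y)\le\V_{y\lhd b}\mu_*(ay)\le S(a,b)\;.
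\end{align*}
All these elements are therefore equal. In particular $S=S'$ preserves joins in both variables. Furthermore,
\[S(ag,b)=\V_{x\lhd a}S(xg,b)\le\V_{x\lhd a}\mu_*(xgb)=S(a,gb)\;,\]
and the mirror image gives the opposite inequality. So there is a join preserving map $\sigma:\hQ\to Q_2$ with $\sigma(a\odot b)=S(a,b)$.

It remains to see that $\sigma=\rho_*$. We have
\[a\otimes b=\V_{y\lhd b}a\otimes y\le\V_{y\lhd b}\mu_*(ay)=\sigma\rho(a\otimes b)\;.\]
By \ref{lem:rect}-4 we also have
\[\rho\sigma(a\odot b)=\V_{y\lhd b}\V_{pq\le ay}p\odot q\le a\odot b\;.\]
Both maps preserve joins, so $\ident\le\sigma\rho$ and $\rho\sigma\le\ident$.
\end{proof}

\begin{corollary}\label{cor:firm}
An open quantal frame is multiplicative if and only if it is firm.
\end{corollary}

\begin{proof}
If $\eps$ is an isomorphism then $\mu_*=\rho_*\circ\eps^{-1}$ preserves joins. Conversely, if $\mu_*$ preserves joins then (\ref{eq:key}) and (U) give $\rho_*(a\odot b)=\mu_*(ab)$, and so $\rho_*=\mu_*\circ\eps$. The map $\rho_*$ is injective because $\rho$ is surjective. Hence the surjection $\eps$ is injective.
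\end{proof}

Together with \ref{thm:PR} and \ref{prop:axioms}, this says that the groupoid quantales are exactly the firm open quantal frames.

\begin{example}
A unital quantale is firm, since $c\mapsto c\odot e$ is inverse to $\eps$. An inverse quantal frame in the sense of \cite{Re} is open. Indeed, it satisfies $x\le xx^*x$, and each element is a join of partial units $s=ss^*s$, which gives (U). If $s\le b$ is a partial unit and $\varsigma$ is the support, then $y=\varsigma(a^*)s$ satisfies $y\le b$, $yy^*\le a^*a$ and $ay=as$, which gives (V). So the multiplicativity of inverse quantal frames is a special case of \ref{cor:firm}.
\end{example}

\subsection{Completions}

For an open quantal frame $Q$, define a product on $\hQ$ by
\begin{equation}\label{eq:prod}
\alpha\beta=\eps(\alpha)\odot\eps(\beta)\;.
\end{equation}
It preserves joins in each variable, and $\eps(\alpha\beta)=\eps(\alpha)\eps(\beta)$. It is associative because $ag\odot b=a\odot gb$. Thus $\hQ$ is an involutive quantale, and $\eps$ is a homomorphism of involutive quantales. We call $\hQ$ the \emph{completion} of $Q$.

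\begin{theorem}\label{thm:completion}
Let $Q$ be an open quantal frame.
\begin{enumerate}
\item $\hQ$ is a firm open quantal frame, and hence a groupoid quantale.
\item $\eps$ is a surjective frame homomorphism, and it restricts to an isomorphism $\rs(\hQ)\cong\rs(Q)$.
\item If $P$ is a firm involutive quantale, every homomorphism of involutive quantales $h:P\to Q$ factors as $\eps\circ\hat h$ for a unique such homomorphism $\hat h:P\to\hQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The injection $\rho_*$ preserves meets, being a right adjoint, and it preserves joins by \ref{thm:key}. So $\hQ$ is isomorphic to a subframe of $Q_2$.

We verify (U). Let $\xi=p\odot q$ and $c=pq$. Then $\xi\xi^*\xi=c\odot c^*c$, which is above $\xi$ by \ref{lem:rect}-3 with $y=c$. Taking joins, we get $\xi\le\xi\xi^*\xi$ for all $\xi\in\hQ$. So $\xi\lhd\alpha$ implies $\xi\le\alpha$. Conversely, $a\odot b$ is the join of the $a\odot y$ with $y\lhd b$. By \ref{lem:rect}-2, $a\odot y$ is a join of elements $\xi=p\odot q$ for which $c=pq$ satisfies $c\le ay$ and $c^*c\le y^*y$. For these,
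\[\xi\xi^*\xi=c\odot c^*c\le ay\odot y^*y\le a\odot b\;.\]
Thus (U) holds for the generators of $\hQ$, and so it holds for all elements.

We verify (V) for a product $\alpha\beta$. We may assume that $\beta=p\odot q$. Put $a=\eps(\alpha)$, so that $\alpha\beta=\V_{x\lhd a}x\odot pq$. Fix $x\lhd a$ and put $p_0=p\wedge x^*1$. Then
\[x\odot pq=x\odot(x^*1\wedge pq)=x\odot p_0q\;,\qquad p_0q\le x^*1\;.\]
By the mirror image of \ref{lem:rect}-2, $p_0\odot q$ is a join of elements $\eta\le\beta$ for which $c=\eps(\eta)$ satisfies $cc^*\le x^*x$. So $x\odot pq$ is below the join of the elements $a\odot c=\alpha\eta$. Since $cc^*\le a^*x$ and $x\lhd a$, lemma \ref{lem:rect}-4 gives
\[\eta\eta^*=c\odot c^*\le a^*\odot a=\alpha^*\alpha\;.\]
This proves (V).

We verify firmness. Write $\alpha\boxtimes\beta$ for the generators of $\hQ\otimes_{\hQ}\hQ$. Each $\beta$ is a join of products $\gamma\delta$, and $\alpha\boxtimes\gamma\delta=\alpha\gamma\boxtimes\delta$. By (\ref{eq:prod}), it follows that $\alpha\boxtimes\beta$ depends on $\alpha$ only through $\eps(\alpha)$. Likewise it depends on $\beta$ only through $\eps(\beta)$. As $\eps$ is a surjective homomorphism of quantales, the formula
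\[\phi(\eps(\alpha)\odot\eps(\beta))=\alpha\boxtimes\beta\]
defines a join preserving map $\phi:\hQ\to\hQ\otimes_{\hQ}\hQ$. By (\ref{eq:prod}) it is a left inverse of the multiplication $\hQ\otimes_{\hQ}\hQ\to\hQ$. This multiplication is surjective, so it is an isomorphism.

2. Being monotone and surjective, $\eps$ preserves $1$. For binary meets it suffices, by distributivity in $Q$, to prove $\eps(\alpha)\wedge\eps(\beta)\le\eps(\alpha\wedge\beta)$ when $\alpha=a\odot b$ and $\beta=a'\odot b'$. The left hand side is the join of the elements $c=ay\wedge a'y'$ with $y\lhd b$ and $y'\lhd b'$. By (\ref{eq:key}), $\mu_*(c)\le\rho_*(\alpha)\wedge\rho_*(\beta)=\rho_*(\alpha\wedge\beta)$. Hence
\[c=\mu\mu_*(c)\le\eps\rho\rho_*(\alpha\wedge\beta)=\eps(\alpha\wedge\beta)\;.\]
Finally, (\ref{eq:prod}) gives
\begin{equation}\label{eq:rs}
\alpha1=\eps(\alpha)\odot 1\;.
\end{equation}
It follows that $z\mapsto z\odot 1$ is inverse to $\eps:\rs(\hQ)\to\rs(Q)$.

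3. By (\ref{eq:prod}), any such $\hat h$ satisfies $\hat h(ab)=h(a)\odot h(b)$. Since $P\cong P\otimes_PP$, exactly one join preserving map does so. It satisfies $\eps\hat h=h$ and preserves the involution, as one sees on products. It preserves products by (\ref{eq:prod}).
\end{proof}

\subsection{Dense quotients}

\begin{definition}
A frame nucleus $j$ on an open quantal frame $P$ is \emph{symmetric} if $j(a^*)=j(a)^*$ for all $a$. It is \emph{fibrewise dense} if $j(a)\le a1$ for all $a$, or, equivalently, if it fixes every right-sided element.
\end{definition}

For $P=\opens(G)$ these conditions say that the corresponding sublocale of $G_1$ is invariant under $i$, and that it is fibrewise dense over $G_0$ with respect to $d$ in the sense of \cite{Jo89}.

\begin{theorem}\label{thm:dense}
Let $P$ be a groupoid quantale, and let $j$ be a symmetric fibrewise dense nucleus on $P$. Then
\[j(a)b=ab=aj(b)\qquad(a,b\in P)\;.\]
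The quotient $P_j$, with product $j(ab)$, is an open quantal frame whose completion is $P$. Every open quantal frame arises in this way from a pair $(P,j)$, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
Let $y\lhd b$. By the mirror image of \ref{lem:basic}-2, $j(a)y$ is a join of elements $t$ with $t^*t\le y^*y$. For such $t$ put $s=a\wedge ty^*$. The mirror image of \ref{lem:basic}-4 gives
\[t\le(j(a)\wedge ty^*)y\le j(s)y\le s1\;.\]
By \ref{lem:basic}-3,
\[t\le ss^*t\le ayt^*t\le ayy^*y\le ab\;.\]
Hence $j(a)b=ab$, and $aj(b)=ab$ follows by symmetry.

In particular $j(a)j(b)\le j(ab)$. So $j:P\to P_j$ is a surjective homomorphism both of frames and of involutive quantales. Such a homomorphism preserves the inequality $x\le xx^*x$, and it maps the joins in (U) and (V) to joins of the same kind. Therefore $P_j$ is open.

By \ref{thm:completion}-3 there is a homomorphism $\hat\jmath:P\to\widehat{P_j}$ with $\hat\jmath(ab)=j(a)\odot j(b)$, and it is surjective. Define $k:\widehat{P_j}\to P$ by $k(x\odot y)=xy$, the product being taken in $P$. The equations just proved show that $xy$ preserves the joins of $P_j$ in each variable and that $j(xg)y=xgy=xj(gy)$. So $k$ is well defined. Now $k\hat\jmath(ab)=j(a)j(b)=ab$, and thus $k\hat\jmath=\ident$. Hence $\hat\jmath$ is an isomorphism. Since $\eps\hat\jmath=j$, the pair $(P,j)$ is determined up to isomorphism by $P_j$.

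Finally, let $Q$ be any open quantal frame. By \ref{thm:completion}, $j=\eps_*\eps$ is a symmetric frame nucleus on the groupoid quantale $\hQ$, and its quotient is $Q$. By (\ref{eq:rs}), $j(\alpha)\le j(\alpha)1=\alpha1$, so $j$ is fibrewise dense.
\end{proof}

This completes the proof of theorem \ref{intro2}.

\subsection{Separating examples}

\begin{example}\label{ex:real}
Let $G$ be the localic group $\mathbb R$. Its only right-sided elements are $0$ and $1$, so any dense sublocale that is invariant under $x\mapsto -x$ yields an open quantal frame with completion $\Omega(\mathbb R)$. Examples are $\Omega(\mathbb Q)$, $\Omega(\mathbb R\setminus\{0\})$ and the Boolean algebra of regular open sets. None of these is firm.

More generally, the topology $\Omega(H)$ of an open topological groupoid $H$ is an open quantal frame, as noted in section 1.1. So its completion is the quantale of an open localic groupoid, whose frame of units is $\rs(\Omega(H))\cong\Omega(H_0)$.
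\end{example}

\begin{example}\label{ex:five}
Firmness can fail for finite open quantal frames. Let $\mathbb S=\{o,c\}$ be the Sierpi\'nski space, with $o$ open, and let $G$ be the pair groupoid $\mathbb S\times\mathbb S$. The open subspace $X=G_1\setminus\{(c,c)\}$ is invariant under inversion. Its nucleus fixes the three right-sided elements $\emptyset$, $\{o\}\times\mathbb S$ and $G_1$. So $\Omega(X)$ is an open quantal frame with five elements, whose completion $\Omega(\mathbb S\times\mathbb S)$ has six.
\end{example}

\section{Groupoid quantales}

We now show that only open groupoids give rise to quantales, which finishes the proof of theorem \ref{intro1}. Then we turn to locally compact groupoids.

\subsection{Semiopen multiplication}

\begin{example}\label{ex:three}
Let $G_0=\mathbb S$, and let $G_1$ be the topological sum of $G_0$ and a point $g$, where $g$ is a loop at $c$ with $g^2=c$. The only strict specialization between composable pairs relates $(c,c)$ and $(o,o)$, so the multiplication is continuous. Thus $G$ is a finite $T_0$ groupoid, and hence a localic groupoid.

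All the frames involved are finite. So $m$ is semiopen, and $ab$ is the least open set that contains the pointwise product. Moreover $G_0$ is open in $G_1$. However, $d(\{g\})=\{c\}$ is not open, so $G$ is not \'etale. The product is not associative either:
\[\{o\}\bigl(\{g\}\{g\}\bigr)=\{o\}\{o,c\}=\{o\}\;,\qquad\bigl(\{o\}\{g\}\bigr)\{g\}=\emptyset\;.\]
\end{example}

The associativity argument of \cite[Th.\ 5.2]{Re} uses the formula $(m\times\ident)_!=m_!\otimes\ident$. This requires $m_!$ to be a homomorphism of $\opens(G_0)$-bimodules. That holds for open groupoids, and it is guaranteed by (O) in theorem \ref{thm:PR}, but it fails in the example above. The distinction between semiopen and open quantal frames in \cite{PR} rests on that argument, and by \ref{prop:axioms} the two classes coincide.

\begin{theorem}\label{thm:assoc}
Let $G$ be a localic groupoid whose multiplication is semiopen. The product $ab=m_!(a\otimes b)$ is associative if and only if $G$ is open.
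\end{theorem}

\begin{proof}
Associativity for open groupoids was recalled in section 2.2. Conversely, assume that the product is associative. Since inversion reverses the multiplication of $G$, the frame $Q=\opens(G_1)$ is an involutive quantal frame. By adjointness, $m^*(c)=\V_{xy\le c}x\otimes y$. The inversion law and the unit law of $G$ therefore give, respectively,
\[d^*u^*(c)=\V_{xy\le c}x\wedge y^*=\upsilon(c)\;,\qquad c=\V_{xy\le c}\upsilon(x)\wedge y\;.\]
If $xy\le c$ and $ww^*\le x$, then $w\wedge y\lhd c$. If $w\lhd c$, then $x=ww^*$ and $y=w$ satisfy $xy\le c$ and $w\le\upsilon(x)\wedge y$. So the second equation yields (U).

Put $f=u^*(a^*a)$. Then $a^*\le\upsilon(a^*a)=d^*f$, and so $a\le r^*f$. Hence
\[a\otimes b=a\otimes(d^*f\wedge b)=a\otimes(\upsilon(a^*a)\wedge b)\;.\]
Applying $m_!$ gives (V). Thus $Q$ is an open quantal frame.

For any $f\in\opens(G_0)$, the equation $d\circ m=d\circ\pi_1$ gives $d^*f\otimes 1=m^*d^*f$, so $d^*f$ is right-sided. Conversely, let $z$ be right-sided. Then $zz^*\le z$, and $ww^*\le z$ implies $w\le ww^*w\le z$. So $z=\upsilon(z)=d^*u^*(z)$. As $d^*$ is injective, it identifies $\opens(G_0)$ with $\rs(Q)$. The inclusion $\rs(Q)\to Q$ has the left adjoint $a\mapsto a1$, and $(z\wedge a)1=z\wedge a1$ by \ref{lem:basic}-5. Therefore $d$ is open.
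\end{proof}

Consequently the criterion of \cite[Cor.\ 5.12]{Re}, which is valid for open groupoids, becomes correct in general once associativity is added to its hypotheses.

\begin{theorem}\label{thm:main}
For an involutive quantal frame $Q$ the following conditions are equivalent:
\begin{enumerate}
\item $Q$ is isomorphic to $\opens(G_1)$, with the operations of section 2.2, for a localic groupoid $G$ with semiopen multiplication;
\item $Q\cong\opens(G)$ for an open localic groupoid $G$;
\item $Q$ is firm and satisfies {\rm(U)} and {\rm(V)}.
\end{enumerate}
The groupoid in 1 and 2 is unique up to isomorphism.
\end{theorem}

\begin{proof}
By \ref{thm:assoc} the groupoid in 1 is open, so 1 and 2 are equivalent. The rest follows from \ref{thm:PR}, \ref{prop:axioms} and \ref{cor:firm}.
\end{proof}

\subsection{Locally compact groupoids}\label{sec:lc}

Here we work classically, and \emph{locally compact} means that every point has a base of compact neighbourhoods. We use the following standard facts \cite[Chs.\ II, III, VII]{Jo82}:
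\begin{itemize}
\item the continuous frames are the topologies of the locally compact sober spaces;
\item in such a space, $x\ll a$ if and only if $x\subseteq K\subseteq a$ for some compact $K$;
\item binary products of such spaces agree with the localic products;
\item a regular locale has a closed diagonal.
\end{itemize}

\begin{theorem}\label{thm:lc}
Let $Q$ be an open quantal frame such that $Q$ is continuous and $\rs(Q)$ is regular. If $Q$ satisfies {\rm(W)}, then $Q$ is firm.
\end{theorem}

\begin{proof}
Let $\alpha\in\hQ$ and $ab\le\eps(\alpha)$. We show that $a\odot b\le\alpha$, which implies that $\eps$ is injective. By continuity it suffices to prove $\tau\le\alpha$ for $\tau=p\odot q$ with $p\ll a$ and $q\ll b$. By (W), $\eps(\tau)\ll\eps(\alpha)$.

By \ref{thm:completion}, $\hQ$ is an open quantal frame whose left-sided elements form a regular frame. Each $\xi\lhd\alpha$ equals $\xi\wedge1\xi$. Applying regularity to $1\xi$, we see that $\alpha$ is the join of the elements $\eta$ for which there exist $\xi$ and a left-sided $\omega$ with
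\[\eta\le\xi\lhd\alpha\;,\qquad\eta\wedge\omega=0\;,\qquad\omega\vee1\xi=1\;.\]
Hence $\eps(\tau)\le\eps(\eta_1\vee\dots\vee\eta_n)$ for finitely many such elements $\eta_k$, with witnesses $\xi_k$ and $\omega_k$.

By the mirror image of \ref{lem:basic}-2 and distributivity, $\tau$ is a join of elements $s$ such that, for each $k$, either $s\le\omega_k$ or $s^*s\le\xi_k^*\xi_k$. Fix such an $s$. Since $\eps$ is a frame homomorphism, $\eps(s)=\eps(\V_k s\wedge\eta_k)$. So (\ref{eq:rs}) gives
\[s\le s1=\V_k(s\wedge\eta_k)1\;.\]
Thus $s$ is the join of the elements $s_k=s\wedge(s\wedge\eta_k)1$. If $s\le\omega_k$ then $s_k=0$. If $s^*s\le\xi_k^*\xi_k$ then, by \ref{lem:basic}-3,
\[s_k\le(s\wedge\eta_k)(s\wedge\eta_k)^*s_k\le\xi_ks^*s\le\xi_k\xi_k^*\xi_k\le\alpha\;.\]
Hence $\tau\le\alpha$.
\end{proof}

Neither regularity nor (W) can be omitted. The quantale of example \ref{ex:five} satisfies (W) because it is finite. The quantale $\Omega(\mathbb R\setminus\{0\})$ of example \ref{ex:real} is continuous, and its right-sided elements form a regular frame.

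\begin{corollary}\label{cor:lc}
The assignment $H\mapsto\Omega(H)$ is a bijection, up to isomorphism, between
\begin{enumerate}
\item the open topological groupoids with $H_1$ locally compact and sober and with $H_0$ Hausdorff, and
\item the continuous open quantal frames $Q$ that satisfy {\rm(W)} and have $\rs(Q)$ regular.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ be as in 1. Then $\Omega(H)$ is a continuous open quantal frame. The space $H_0$ is a Hausdorff open image of $H_1$, so it is locally compact and regular. Hence $\rs(\Omega(H))\cong\Omega(H_0)$ is regular. If $K,L\subseteq H_1$ are compact, then $K\times_{H_0}L$ is closed in $K\times L$, and so $KL$ is compact. This proves (W).

The quantale determines $H$. The arrows are its points, and inversion is given by the involution. Two arrows $g$ and $h$ compose if and only if $g\in z^*\Leftrightarrow h\in z$ for all right-sided $z$. In that case the products $xy$ with $g\in x$ and $h\in y$ form a base of neighbourhoods of $gh$.

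Now let $Q$ be as in 2. By \ref{thm:lc} and \ref{thm:main}, $Q\cong\opens(G)$ for an open localic groupoid $G$. The locale $G_1$ is spatial and locally compact. Its retract $G_0$ is spatial and regular. So $G_2$ is a closed sublocale of the spatial locale $G_1\times G_1$, and it is spatial too. The points of $G$ therefore form a topological groupoid $H$ with $\Omega(H_k)=\opens(G_k)$ for $k=0,1,2$, where $H_1$ is locally compact and sober and $H_0$ is Hausdorff.

For an open set $a$, the element $d_!(a)$ is the least open set containing $d(a)$. It equals $d(a)$ because the points of $H_0$ are closed. So $H$ is open, $m_!$ is the pointwise image, and $\Omega(H)\cong Q$.
\end{proof}

\end{document}
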